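\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\an}{\mathrm a}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Vt}{V_{\mathrm{toral}}}
\newcommand{\Vr}{V_{\mathrm{root}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cond}{cond}
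\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Formal Degree of Regular Supercuspidals via Lattice Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwein computed the formal degrees of Yu's supercuspidal representations and showed that Kaletha's regular supercuspidal $L$-packets satisfy the conjecture of Hiraga, Ichino, and Ikeda. We give short proofs of both theorems in their original generality. The first rests on the duality of two Moy--Prasad lattices. For the second, we show that each side of the conjecture equals the corresponding side for an elliptic torus, multiplied by the same product over the roots.
\end{abstract}

\maketitle

Let $k$ be a nonarchimedean local field whose residue field has odd order~$q$, and let $G$ be a connected reductive $k$-group that splits over a tamely ramified extension. Write $A$ for the maximal split torus in the center of~$G$, and put $H^\an=H/A$ for each subgroup $H\supseteq A$. An irreducible supercuspidal representation $\pi$ of $G(k)$ satisfies Schur orthogonality relations on $G^\an(k)$, and the constant in these relations is its \emph{formal degree} $\deg\pi$. Unless we say otherwise, it is computed with the Haar measure that Gross and Gan attach to an additive character of level zero. This paper gives new proofs of two theorems of Schwein \cite{Sch} about the formal degree.

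The first theorem concerns the representations that Yu \cite{Yu01} builds from generic cuspidal data. Such a datum includes twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$ with absolute root systems $R_i$, a point $y$ in the building of~$G^0$, depths $r_i$, and a representation $\rho$ of the stabilizer $G^0(k)_{[y]}$. Let $\sG^{\an,0}_y$ be the reductive quotient of the parahoric group of $G^{\an,0}=G^0/A$ at~$y$, and let $\exp_q(t)=q^t$.

\begin{theoremx}[Schwein]\label{thmA}
The representation $\pi$ attached to a generic cuspidal $G$-datum has formal degree
\[
\deg\pi=\frac{\dim\rho}{[G^{\an,0}(k)_{[y]}:G^{\an,0}(k)_{y,0+}]}
\exp_q\biggl(\tfrac12\dim G^\an+\tfrac12\dim\sG^{\an,0}_y
+\tfrac12\sum_{i=0}^{d-1}r_i\bigl(|R_{i+1}|-|R_i|\bigr)\biggr).
\]
\end{theoremx}

The original proof uses concave-function subgroups to turn the volume of the inducing subgroup into a length, and evaluates that length by summing over the jumps of the Moy--Prasad filtration. We need neither step. Passing from $G^i$ to $G^{i+1}$ multiplies the volume of the inducing subgroup by $\vol L$ and the dimension of the inducing representation by $[L:L_+]^{1/2}$, for two lattices $L\supseteq L_+$ in a complement of $\Lie G^i$ in $\Lie G^{i+1}$. It therefore divides the formal degree by $(\vol L\cdot\vol L_+)^{1/2}$. The two lattices are dual under a bilinear form, so the product of their volumes is given by the determinant of that form.

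The second theorem relates formal degrees to $L$-parameters. Let $\varphi$ be a discrete parameter for~$G$ and let $S_\varphi^\natural$ be its centralizer in $\widehat{G^\an}\subseteq\widehat G$. Let $\Ad$ be the adjoint representation of ${}^LG$ on $\widehat\fg/\widehat{\mathfrak z}^{\,\Gamma}$, where $\widehat{\mathfrak z}$ is the center of $\widehat\fg=\Lie\widehat G$ and $\Gamma$ is the absolute Galois group of~$k$.

\begin{conjecture}[Hiraga--Ichino--Ikeda \cite{HII,HIIc}]\label{conj}
Let $\pi$ be an essentially discrete series representation with enhanced parameter $(\varphi,\varrho)$. For every nontrivial additive character $\psi$ of~$k$, with Gross--Gan measure $\mu_\psi$,
\[
\deg(\pi,\mu_\psi)=\frac{\dim\varrho}{|\pi_0(S_\varphi^\natural)|}\,
|\gamma(0,\Ad\circ\varphi,\psi)|.
\]
\end{conjecture}

Among supercuspidals, early cases of the conjecture were the depth-zero packets of DeBacker and Reeder \cite{DR,HII}, the simple supercuspidals \cite{GR}, and the epipelagic packets \cite{Kal15}. Kaletha \cite{Kal19} later constructed the much larger family of regular supercuspidal $L$-packets, each arising from an elliptic torus $S$ and a character $\theta$ of~$S(k)$.

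\begin{theoremx}[Schwein]\label{thmB}
Conjecture~\ref{conj} holds for every member of each of Kaletha's regular supercuspidal $L$-packets.
\end{theoremx}

Ohara \cite{Oha} extended this theorem to non-singular packets, building on Schwein's computations. More recent work treats other families, such as the principal series of quasi-split groups \cite{Ric} and the representations of $G_2$ \cite{Tak}.

To prove Theorem~\ref{thmB}, we attach to each root $\alpha$ the depth $r_\alpha$ of $\theta$ along the coroot $\alpha^\vee$ and show that both sides of the conjecture equal
\[
\frac{D(\theta)}{\vol S^\an(k)},\qquad\text{where}\quad
D(\theta)=\prod_{\alpha}q^{(1+r_\alpha)/2}.
\]
On the Galois side, the hard part of \cite{Sch} is to find the depths of the characters that induce the root part of $\Ad\circ\varphi$. This takes a base change theorem for $\chi$-data, a case-by-case construction of unipotent elements centralizing inertia, and a reduction to~${}^LG^0$. We bypass the inducing characters. Wild inertia acts diagonally on the root lines, which gives the Swan conductor. The root part has no inertia invariants because the Lie algebra of a torus contains no nonzero nilpotent element.

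Several ingredients come from earlier work. The closest precedent for our duality lemma is in DeBacker and Spice \cite[Section~3.2]{DS}, who use the pairing of opposite root spaces and a determinant to compute products of lattice indices. The form we use at positive depth is the one underlying Yu's Heisenberg groups \cite[Section~11]{Yu01}. The volume formula of Lemma~\ref{lem:volume} follows from \cite[Section~5.1]{DR} and \cite[Lemma~5.15]{Kal15}, and the conjecture for tori is known \cite{HII,HIIc}. We prove both here, the second by a calculation close to \cite[Section~5.4]{Kal15}. The splitting of the adjoint representation into toral and root summands, and the use of the Deligne--Lusztig dimension formula, are as in~\cite{Sch}. No result of \cite{Sch} or \cite{DS} is assumed. Our inputs are the constructions of Yu and Kaletha and standard results, which we state below.

Sections~\ref{sec:not} and~\ref{sec:llc} collect these inputs. Section~\ref{sec:aut} proves Theorem~\ref{thmA} and specializes it to regular supercuspidals, Section~\ref{sec:gal} computes the adjoint $\gamma$-factor, and Section~\ref{sec:com} deduces Theorem~\ref{thmB}.

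\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation}\label{sec:not}

\subsection{Fields}
Let $\cO$ be the ring of integers of~$k$, with maximal ideal $\fp=\varpi\cO$ and residue field $\kappa$ of odd characteristic~$p$. The valuation $\ord$ is extended to $\bar k$ with $\ord\varpi=1$, and $|c|=q^{-\ord c}$. We write $W_k\supseteq I\supseteq P$ for the Weil, inertia, and wild inertia groups, $I^t$ for the upper ramification groups, and $\Frob$ for a Frobenius element. A finite Galois extension $\ell/k$ that is tame has an element $u\in\cO_\ell$ with $\tr_{\ell/k}u=1$.

\subsection{Groups and root systems}
Let $T$ be a maximal torus of $G$ split by a finite tame Galois extension $\ell/k$, and let $R$ be its absolute root system. Fix a Chevalley basis of $\fg_\ell=\fg\otimes\ell$. It consists of a $\ZZ$-basis of $X_*(T)$, which spans $\ft_\ell=X_*(T)\otimes\ell$, and of root vectors $X_\alpha$ with $[X_\alpha,X_{-\alpha}]=\pm H_\alpha$, where $H_\alpha=d\alpha^\vee(1)$.

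For a Galois-stable subset $R'\subseteq R$, let $\fg(R')$ be the $k$-subspace of $\fg$ whose extension to $\ell$ is spanned by the $X_\alpha$ with $\alpha\in R'$. Thus $\fg=\ft\oplus\fg(R)$. By Hilbert's Theorem~90, $H^\an(k)=H(k)/A(k)$ for every subgroup $H\supseteq A$.

\subsection{Bruhat--Tits theory}
Let $y$ be a Galois-fixed point of the apartment of~$T_\ell$, and let $[y]$ be its image in the reduced building. The point $y$ determines real numbers $\alpha(y)$ with $(-\alpha)(y)=-\alpha(y)$. The Moy--Prasad lattice $(\fg_\ell)_{y,t}$ consists of the vectors $H+\sum c_\alpha X_\alpha$ such that the coordinates of $H\in\ft_\ell$ have valuation at least~$t$ and
\[
\ord c_\alpha+\alpha(y)\geq t\qquad(\alpha\in R).
\]
Strict inequalities define $(\fg_\ell)_{y,t+}$. These lattices are Galois-stable, and $\fg_{y,t}=\fg\cap(\fg_\ell)_{y,t}$. If $V$ is $\ft$ or $\fg(R')$, we put $V_t=V\cap\fg_{y,t}$.

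We use the following standard properties of the filtration subgroups $G(k)_{y,t}$ of a tame group; see \cite{KP} and \cite[Sections~1--2]{Yu01}. For a torus we omit~$y$.

\begin{enumerate}
\item[(B1)] The parahoric $G(k)_{y,0}$ is the group of $\cO$-points of a smooth model of $G$ with connected fibers and Lie algebra $\fg_{y,0}$. The subgroups $G(k)_{y,0+}$ and $\fg_{y,0+}$ are the preimages of the unipotent radical of the special fiber and of its Lie algebra. We write $\sG_y$ for the reductive quotient, so that $[\fg_{y,0}:\fg_{y,0+}]=q^{\dim\sG_y}$.
\item[(B2)] For $t>0$ there is a natural isomorphism $G(k)_{y,t}/G(k)_{y,t+}\simeq\fg_{y,t}/\fg_{y,t+}$.
\item[(B3)] If $H\supseteq T$ is a twisted Levi subgroup, then $H(k)\cap G(k)_{y,t}=H(k)_{y,t}$ for $t>0$.
\item[(B4)] For a tame torus $S$, the reductive quotient $\sS$ has cocharacter lattice $X_*(S)^I$, and the Kottwitz homomorphism gives $S(k)/S(k)_0\simeq(X_*(S)_I)^{\Frob}$.
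\end{enumerate}

For $t>0$ the map $G(k)_{y,t}\to G^\an(k)_{y,t}$ is surjective. Indeed, by (B2) and compactness it is enough to check this on Lie algebras. There it is clear over~$\ell$, and a lift $Y$ of a $k$-rational vector can be replaced by the $k$-rational lift $\sum_\sigma\sigma(uY)$.

\subsection{Measures}
Let $V$ be $\fg$, $\ft$, or $\fg(R')$, so that $V_\ell$ is spanned by part of the Chevalley basis. Give $V$ the Haar measure for which a lattice with $\cO$-basis $b_1,\dots,b_n$ has volume $|\det(b_1,\dots,b_n)|$, the determinant being taken in the Chevalley basis. Volumes are multiplicative in direct sums of such spaces.

The measure on $\fg$ is the absolute value of a Chevalley top form, and the corresponding invariant form defines a Haar measure on~$G(k)$. This is the Gross--Gan measure for a character of level zero, that is, trivial on $\cO$ but not on $\fp^{-1}$ \cite[Section~5]{GG}, \cite{HIIc}. Each reductive group below, including each torus, carries its own such measure, denoted by $\vol$.

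If $\pi$ is unitary and supercuspidal and $v$ is a unit vector, then by definition
\begin{equation}\label{eq:deg}
\frac1{\deg\pi}=\int_{G^\an(k)}|\langle\pi(g)v,v\rangle|^2\,dg.
\end{equation}
A general supercuspidal is first made unitary by twisting with a character of~$G(k)$.

\section{Langlands correspondence for regular supercuspidals}\label{sec:llc}

This section states what we need from \cite{Kal19}. Whenever regular supercuspidals are discussed, we assume the hypotheses under which their packets are defined: $p$ is not a bad prime for $G$ and does not divide $|\pi_0(Z(G))|$. Theorem~\ref{thmA} does not need these hypotheses, and none of our arguments depends on the characteristic of~$k$.

\subsection{Tame elliptic regular pairs}\label{sec:pairs}
Let $S$ be an elliptic maximal torus of $G$ split by a tame Galois extension~$\ell$, let $R$ be its root system, and let $\theta$ be a character of~$S(k)$. For $\alpha\in R$ consider the character
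\[
\theta_\alpha=\theta\circ N_{\ell/k}\circ\alpha^\vee:\ell^\times\to\CC^\times.
\]
Let $r_\alpha$ be the least $r\geq0$ such that $\theta_\alpha(c)=1$ whenever $\ord(c-1)>r$. This number does not depend on~$\ell$, and it depends on $\theta$ only through $\theta|_{S(k)_{0+}}$. Put
\[
D(\theta)=\prod_{\alpha\in R}q^{(1+r_\alpha)/2}.
\]

Let $r_0<\dots<r_{d-1}$ be the positive values of~$r_\alpha$. The sets
\[
R_0=\{\alpha:r_\alpha=0\},\qquad R_{i+1}=\{\alpha:r_\alpha\leq r_i\}
\]
are the root systems of twisted Levi subgroups $G^i\supseteq S$ \cite[Section~3.6]{Kal19}. The pair $(S,\theta)$ is \emph{regular} if $I$ preserves a positive system in $R_0$ and $\theta|_{S(k)_0}$ has trivial stabilizer in $N_{G^0}(S)(k)/S(k)$ \cite[Definition~3.7.5]{Kal19}.

\subsection{Regular representations}
A regular pair determines a supercuspidal representation $\pi_{(S,\theta)}$ as follows \cite[Sections~3.4 and~3.7]{Kal19}.

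\begin{enumerate}
\item[(K1)] Suppose that $p\nmid|\pi_1(G_{\mathrm{der}})|$. Then $\pi_{(S,\theta)}$ comes from a generic cuspidal datum with the groups $G^i$ and depths $r_i$ above, and with $y$ in the apartment of~$S$. The torus $\sS$ is maximal in $\sG^0_y$, and $S(k)\cap G^0(k)_{y,0}=S(k)_0$. The representation $\rho$ is induced from a representation $\eta$ of $S(k)G^0(k)_{y,0}$ that extends the inflation of a Deligne--Lusztig representation of $\sG^0_y(\kappa)$ attached to~$\sS$.
\item[(K2)] In general, choose a tame $z$-extension $\widetilde G\to G$ and pull the pair back to $(\widetilde S,\tilde\theta)$. The representation $\pi_{(\widetilde S,\tilde\theta)}$ given by (K1) factors through the surjection $\widetilde G(k)\to G(k)$, and this defines $\pi_{(S,\theta)}$.
\end{enumerate}

\subsection{\texorpdfstring{$L$}{L}-embeddings}\label{sec:emb}
Let $\hat\jmath:\widehat S\to\widehat G$ be an embedding with Galois-stable conjugacy class, whose image is the torus of a $\Gamma$-stable pinning. Let $W_\alpha$ and $W_{\pm\alpha}$ be the stabilizers in $W_k$ of $\alpha$ and $\{\pm\alpha\}$. From $\chi$-data $(\chi_\alpha)$, viewed as characters of the groups $W_\alpha$, Langlands and Shelstad \cite[Sections~2.4--2.6]{LS} define an $L$-embedding
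\begin{equation}\label{eq:emb}
{}^Lj_\chi(s\rtimes w)=\hat\jmath\bigl(s\,r_\chi(w)\bigr)\,n(w)\rtimes w.
\end{equation}
Here $n(w)$ is the Tits lift of the Weyl element that compares the actions of $w$ on $\widehat S$ and on~$\widehat G$. It equals $1$ if both actions are trivial.

To describe $r_\chi$, note that coset representatives for a subgroup $H\subseteq H'$ give maps
\begin{equation}\label{eq:coset}
H'\to H,\qquad w\mapsto awb^{-1},
\end{equation}
one for each representative~$a$, where $b$ is the representative of $Haw$. The element $r_\chi(w)$ is the product of a sign factor, trivial when $w$ fixes every root, and of factors $\nu(\chi_\alpha(w'))$. In these factors $\nu$ is a cocharacter of $\widehat S$, and $w'$ is obtained from $w$ by applying a map \eqref{eq:coset} for $W_{\pm\alpha}\subseteq W_k$ and then one for $W_\alpha\subseteq W_{\pm\alpha}$.

\subsection{Regular parameters}
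A regular supercuspidal parameter is trivial on $\mathrm{SL}_2(\CC)$ and has the form $\varphi={}^Lj_\chi\circ{}^L\theta$ \cite[Proposition~5.2.7]{Kal19}. Here $S$ is a tame torus, ${}^L\theta(w)=\hat\theta(w)\rtimes w$ is the parameter of a character $\theta$ of~$S(k)$, and each $\chi_\alpha$ is tamely ramified. The embedding $\hat\jmath$ determines a stable class of \emph{admissible} embeddings $j:S\to G$. Each of these makes $(S,\theta)$ a tame elliptic regular pair, with the same roots $R\subseteq X^*(S)$ and the same subtorus $A\subseteq S$. We use three more facts from \cite[Section~5]{Kal19}.

\begin{enumerate}
\item[(K3)] The members of the $L$-packet of $\varphi$ are representations $\pi_{(jS,\theta')}$, where $j$ is admissible and $(jS,\theta')$ is a regular pair with $\theta'=\theta\circ j^{-1}$ on $jS(k)_{0+}$.
\item[(K4)] The identity component of the centralizer of $\varphi(I)$ in $\widehat G$ is a torus. This is part of the definition of a regular parameter \cite[Definition~5.2.3]{Kal19}.
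\item[(K5)] The centralizer of $\varphi$ in $\widehat G$ is $\hat\jmath(\widehat S^{\,\Gamma})$. The groups whose representations enhance $\varphi$ are accordingly abelian, so $\dim\varrho=1$.
\end{enumerate}

\section{Automorphic side}\label{sec:aut}

We first prove the duality lemma. We then apply it twice: at depth zero to find the volume of $G(k)_{y,0+}$, and at depth $r_i$ to handle each step of Yu's construction.

\subsection{Dual lattices}
Keep the notation $T,\ell,R,y$ of Section~\ref{sec:not}.

\begin{lemma}\label{lem:dual}
Let $R'=-R'$ be a Galois-stable subset of $R$ and let $V=\fg(R')$. Let $(f_\alpha)_{\alpha\in R'}$ be a Galois-equivariant family of linear forms on $\ft_\ell$ such that $\ord f_\alpha(H_\alpha)=-r$ for all $\alpha\in R'$. Then, with $s=r/2$,
\[
\vol V_s\cdot\vol V_{s+}=q^{-(1+r)|R'|}.
\]
\end{lemma}

\begin{proof}
Write $Y_\alpha$ for the $\alpha$-component of $Y\in V_\ell$, and define
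\[
B(Y,Y')=\sum_{\alpha\in R'}f_\alpha([Y_\alpha,Y'_{-\alpha}]).
\]
This bilinear form is Galois-equivariant, hence $k$-valued on~$V$. We have $B(X_\alpha,X_\beta)=0$ unless $\beta=-\alpha$, and $\ord B(X_\alpha,X_{-\alpha})=-r$. We claim that
\begin{equation}\label{eq:dual}
V_{s+}=\{Y\in V:B(Y,V_s)\subseteq\fp\}.
\end{equation}
The inclusion $\subseteq$ holds because every term of $B(Y,Y')$ has valuation greater than $2s-r=0$ when $Y\in V_{s+}$ and $Y'\in V_s$.

Conversely, suppose that $Y=\sum c_\alpha X_\alpha\in V$ is not in $V_{s+}$. Then $\ord c_\alpha+\alpha(y)\leq s$ for some~$\alpha$. The vector $Y'=X_{-\alpha}/B(Y,X_{-\alpha})$ lies in $(\fg_\ell)_{y,s}$, since $r-\ord c_\alpha-\alpha(y)\geq s$. Hence $Y''=\sum_{\sigma\in\Gal(\ell/k)}\sigma(uY')$ lies in $V_s$, and $B(Y,Y'')=\tr_{\ell/k}u=1$. This proves~\eqref{eq:dual}.

By \eqref{eq:dual}, the lattices $V_{s+}$ and $V_s$ have bases $(b_i')$ and $(b_j)$ with $B(b'_i,b_j)=\varpi\delta_{ij}$. The matrix $(B(X_\alpha,X_\beta))$ is monomial, so its determinant has absolute value $q^{r|R'|}$. Taking determinants gives $\vol V_{s+}\cdot q^{r|R'|}\cdot\vol V_s=q^{-|R'|}$.
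\end{proof}

\subsection{Volumes of Moy--Prasad groups}

\begin{lemma}\label{lem:volume}
We have $\vol G(k)_{y,t}=\vol\fg_{y,t}$ for $t>0$, and
\[
\vol G(k)_{y,0+}=q^{-(\dim G+\dim\sG_y)/2}.
\]
\end{lemma}

\begin{proof}
Since the model in (B1) is smooth, reduction modulo $\fp$ is surjective on $G(k)_{y,0}$ and its kernel has the same volume as $\fp\fg_{y,0}$ \cite[Section~2.2]{Wei}. The unipotent radical of the special fiber has as many $\kappa$-points as its Lie algebra. Hence $\vol G(k)_{y,0+}=\vol\fg_{y,0+}$, and (B2) gives the first assertion.

As $[\fg_{y,0}:\fg_{y,0+}]=q^{\dim\sG_y}$, the second assertion follows once we show that
\[
\vol V_0\cdot\vol V_{0+}=q^{-\dim V}
\]
for $V=\fg(R)$ and for $V=\ft$. For $\fg(R)$, apply Lemma~\ref{lem:dual} with $f_\alpha=d\alpha$ and $r=0$, noting that $d\alpha(H_\alpha)=2$ is a unit.

For $\ft$, let $k'$ be the maximal unramified subextension of~$\ell$, with ring of integers~$\cO'$. The group $\Gal(\ell/k')$ is generated by an element $\sigma$ of order $e$ prime to~$p$, and $\ell$ has a uniformizer $\lambda$ with $\sigma\lambda=\zeta\lambda$ for a primitive $e$th root of unity $\zeta\in\cO'$. Choose a basis $v_1,\dots,v_n$ of $X_*(T)\otimes\cO'$ with $\sigma v_j=\zeta^{-a_j}v_j$ and $0\leq a_j<e$. By unramified descent, $\ft_0\otimes\cO'=(X_*(T)\otimes\cO_\ell)^\sigma$, and this module has basis $(\lambda^{a_j}v_j)$. Likewise $\ft_{0+}\otimes\cO'$ has basis $(\lambda^{b_j}v_j)$, where $b_j\equiv a_j\pmod e$ and $0<b_j\leq e$. The eigenvalues of an integer matrix of finite order are permuted by inversion, so the $b_j$ are a permutation of the $e-a_j$. Therefore $\vol\ft_0\cdot\vol\ft_{0+}=|\lambda|^{ne}=q^{-n}$.
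\end{proof}

\subsection{Yu's construction}
Fix a generic cuspidal $G$-datum and a tame maximal torus $T$ of $G^0$ whose apartment contains~$y$. For $0\leq i<d$ put $s_i=r_i/2$ and $\fn^i=\fg(R_{i+1}\setminus R_i)$, so that $\fg^{i+1}=\fg^i\oplus\fn^i$. Recall that $0<r_0<\dots<r_{d-1}$. We need three features of the construction \cite[Sections~3, 4, 8, 9, and~11]{Yu01}.

\begin{enumerate}
\item[(Y1)] The representation $\pi$ is compactly induced from an irreducible representation $\tau$ of $K=K^d$, where
\[
K^0=G^0(k)_{[y]},\qquad K^{i+1}=K^i\,G^{i+1}(k)_{y,s_i}.
\]
\item[(Y2)] The representation $\tau$ is a tensor product of $\rho$, characters, and one Weil--Heisenberg representation for each symplectic space $\fn^i_{s_i}/\fn^i_{s_i+}$. Thus
\[
\dim\tau=\dim\rho\cdot\prod_{i=0}^{d-1}[\fn^i_{s_i}:\fn^i_{s_i+}]^{1/2}.
\]
\item[(Y3)] Genericity provides $k$-linear forms $X_i^*$ on $\fg^i$ with $\ord X_i^*(H_\alpha)=-r_i$ for every $\alpha\in R_{i+1}\setminus R_i$. This is Yu's condition GE1.
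\end{enumerate}

A matrix coefficient of $\tau$, extended by zero, is a matrix coefficient of~$\pi$. After a unitarizing twist, \eqref{eq:deg} and Schur orthogonality on $K$ therefore give
\begin{equation}\label{eq:cind}
\deg\pi=\frac{\dim\tau}{\vol(K/A(k))}.
\end{equation}

\subsection{Degree computation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We show that
\begin{equation}\label{eq:reduction}
\deg\pi=\frac{\dim\rho}{\vol G^{\an,0}(k)_{[y]}}\prod_{i=0}^{d-1}q^{(1+r_i)\dim\fn^i/2}.
\end{equation}
The theorem follows by applying Lemma~\ref{lem:volume} to $G^{\an,0}$, because $\dim\fn^i=|R_{i+1}|-|R_i|$ and $\dim G^\an=\dim G^{\an,0}+\sum_i\dim\fn^i$.

By the surjectivity noted after (B4), the group $K/A(k)$ is obtained by applying the recipe (Y1) to the groups $G^i/A$. Division by $A$ does not change the spaces $\fn^i$, their filtrations, or their measures. So in computing $\vol(K/A(k))$ we may assume that $A=1$.

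We have $G^i(k)_{y,s_i}\subseteq K^i\subseteq G^i(k)$, so (B3) gives $K^i\cap G^{i+1}(k)_{y,s_i}=G^i(k)_{y,s_i}$. Hence
\[
[K^{i+1}:G^{i+1}(k)_{y,s_i}]=[K^i:G^i(k)_{y,s_i}].
\]
Measuring each $K^i$ in $G^i(k)$ and using Lemma~\ref{lem:volume}, we get
\[
\frac{\vol K^{i+1}}{\vol K^i}
=\frac{\vol\fg^{i+1}_{y,s_i}}{\vol\fg^i_{y,s_i}}=\vol\fn^i_{s_i}.
\]
Now \eqref{eq:cind} and (Y2) give
\[
\deg\pi=\frac{\dim\rho}{\vol K^0}\prod_{i=0}^{d-1}
\bigl(\vol\fn^i_{s_i}\cdot\vol\fn^i_{s_i+}\bigr)^{-1/2}.
\]
By (Y3), Lemma~\ref{lem:dual} applies to $\fn^i$ with $f_\alpha=X_i^*|_{\ft_\ell}$ and $r=r_i$. This proves~\eqref{eq:reduction}.
\end{proof}

\subsection{Regular supercuspidals}

\begin{proposition}\label{prop:aut}
For every tame elliptic regular pair $(S,\theta)$,
\[
\deg\pi_{(S,\theta)}=\frac{D(\theta)}{\vol S^\an(k)}.
\]
\end{proposition}

\begin{proof}
Suppose first that (K1) applies. Put $m=[\sG^0_y(\kappa):\sS(\kappa)]$ and $2N=\dim\sG^0_y-\dim\sS$. Then $\dim\eta=mq^{-N}$ \cite[Theorem~7.1]{DL}. By (B1), $2N$ is the dimension of $\fg(R_0)_0/\fg(R_0)_{0+}$, so it is unchanged when we divide by~$A$.

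Let $U$ be the image of $S(k)G^0(k)_{y,0}$ in $G^{\an,0}(k)$. By (K1), it contains $S^\an(k)G^{\an,0}(k)_{y,0+}$ with index~$m$. Using (B3), and Lemma~\ref{lem:volume} for $G^{\an,0}$ and $S^\an$, we find
\[
\vol U=m\cdot\frac{\vol S^\an(k)}{\vol S^\an(k)_{0+}}\cdot\vol G^{\an,0}(k)_{y,0+}
=m\,q^{-N-|R_0|/2}\vol S^\an(k).
\]
Since $\rho$ is induced from $\eta$,
\[
\frac{\dim\rho}{\vol G^{\an,0}(k)_{[y]}}=\frac{\dim\eta}{\vol U}=\frac{q^{|R_0|/2}}{\vol S^\an(k)}.
\]
Substitute this into \eqref{eq:reduction}. As $r_\alpha=0$ on $R_0$ and $r_\alpha=r_i$ on $R_{i+1}\setminus R_i$, the powers of $q$ multiply to $D(\theta)$.

In general, we pass to the $z$-extension in (K2). This preserves each $r_\alpha$, so it suffices to see that it preserves $\vol S^\an(k)\cdot\deg\pi$. After a unitarizing twist, \eqref{eq:deg} gives
\[
\frac1{\vol S^\an(k)\cdot\deg\pi}
=\int_{G(k)/S(k)}\int_{S^\an(k)}|\langle\pi(gs)v,v\rangle|^2\,ds\,d\dot g.
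\]
Here $ds$ is the probability Haar measure, and $d\dot g$ is the invariant measure defined by the basis $(X_\alpha)$ of $(\fg/\Lie S)_\ell$. The space $G(k)/S(k)$ and its measure are the same for~$\widetilde G$. The inner average is also the same, because $\widetilde S(k)\to S(k)$ is surjective.
\end{proof}

\section{Galois side}\label{sec:gal}

Fix a regular supercuspidal parameter $\varphi={}^Lj_\chi\circ{}^L\theta$ and an additive character $\psi$ of level zero. We split $\Ad\circ\varphi$ in two, and show that the toral summand accounts for $\vol S^\an(k)$ and the root summand for $D(\theta)$.

\subsection{Review of local factors}
For a representation $V$ of $W_k$, the factor
\[
\gamma(s,V,\psi)=\varepsilon(s,V,\psi)\frac{L(1-s,V^\vee)}{L(s,V)},
\qquad
L(s,V)=\det(1-q^{-s}\Frob\mid V^I)^{-1},
\]
is multiplicative in direct sums. If $V$ is self-dual, then $\varepsilon(\frac12,V,\psi)^2=\pm1$, and so
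\begin{equation}\label{eq:eps}
|\varepsilon(0,V,\psi)|=q^{\frac12\cond V},\qquad
\cond V=\codim V^I+\int_0^\infty\codim V^{I^t}\,dt.
\end{equation}
See \cite[Section~3]{Tat} and, for the Artin conductor, \cite[Chapter~VI]{Ser}.

\subsection{Adjoint representation}
The Lie algebra of $\widehat{G^\an}=\ker(\widehat G\to\widehat A)$ is an ${}^LG$-stable complement to $\widehat{\mathfrak z}^{\,\Gamma}$ in~$\widehat\fg$. Its root decomposition under $\hat\jmath(\widehat S)$ gives
\[
\Ad\circ\varphi=\Vt\oplus\Vr,\qquad
\Vt=\Lie\widehat{S^\an}=X^*(S^\an)\otimes\CC,\qquad
\Vr=\bigoplus_{\alpha\in R}\widehat\fg_\alpha,
\]
where $\widehat S$ acts on the line $\widehat\fg_\alpha$ by $\alpha^\vee\in X^*(\widehat S)$. Because ${}^Lj_\chi$ is an $L$-embedding, $w\in W_k$ acts on $\Vt$ through its action on $X^*(S^\an)$, and carries $\widehat\fg_\alpha$ to $\widehat\fg_{w\alpha}$. Both summands are self-dual: the first is a rational representation of a finite group, and the second carries the Killing form.

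\subsection{Toral summand}
The next lemma is Conjecture~\ref{conj} for the anisotropic torus~$S^\an$.

\begin{lemma}\label{lem:toral}
With $X=X_*(S^\an)$, we have
\[
\frac{|\gamma(0,\Vt,\psi)|}{|X_\Gamma|}=\frac1{\vol S^\an(k)}.
\]
\end{lemma}

\begin{proof}
Let $n$ and $m$ be the ranks of $X$ and $X^I$. Let $F$ be the action of Frobenius on $X^I\otimes\QQ\simeq X_I\otimes\QQ$. It has finite order, so $F$ and $F^{-1}$ have the same characteristic polynomial, and $1-F$ is invertible because $S^\an$ is anisotropic. The representation $\Vt\simeq X\otimes\CC$ is tame, so its conductor is $n-m$ and
\[
|\gamma(0,\Vt,\psi)|=q^{(n-m)/2}\frac{|\det(1-F)|}{|\det(1-q^{-1}F)|}
=q^{(n+m)/2}\frac{|\det(1-F)|}{|\det(q-F)|}.
\]
The endomorphism $1-\Frob$ of the finitely generated group $X_I$ has kernel $(X_I)^{\Frob}$ and cokernel $X_\Gamma$. The ratio of their orders is the determinant on the free quotient:
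\[
|X_\Gamma|=|\det(1-F)|\cdot|(X_I)^{\Frob}|.
\]
Finally, the $\kappa$-torus with cocharacter lattice $X^I$ has $|\det(q-F)|$ rational points. So (B4) and Lemma~\ref{lem:volume} give
\[
\vol S^\an(k)=|(X_I)^{\Frob}|\cdot|\det(q-F)|\cdot q^{-(n+m)/2}.
\]
The three displays prove the lemma.
\end{proof}

\subsection{Root summand}

\begin{lemma}\label{lem:wild}
The group $P$ stabilizes each line $\widehat\fg_\alpha$. For $t>0$, the group $I^t$ acts trivially on $\widehat\fg_\alpha$ if and only if $t>r_\alpha$.
\end{lemma}

\begin{proof}
Let $w\in P$. As $S$ and $G$ are tame, $w$ acts trivially on $\widehat S$ and $\widehat G$, so $n(w)=1$. The group $P$ is normal in $W_k$ and lies in every $W_\alpha$, so each map \eqref{eq:coset} sends $w$ to a conjugate $awa^{-1}\in P$. The $\chi_\alpha$ are trivial on~$P$, whence $r_\chi(w)=1$. By \eqref{eq:emb}, $w$ therefore acts on $\widehat\fg_\alpha$ by the scalar $\alpha^\vee(\hat\theta(w))$.

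By functoriality of the Langlands correspondence for tori \cite{Yu09}, the character $\alpha^\vee\circ\hat\theta$ of $W_\ell$ corresponds to $\theta_\alpha$ under local class field theory. Since $\ell/k$ is tame, $I^t$ is the upper ramification group of $\ell$ with index $e_{\ell/k}t$. The reciprocity map carries it onto $\{c\in\ell^\times:\ord(c-1)\geq t\}$ \cite[Chapters~IV and~XV]{Ser}. The character $\theta_\alpha$ is trivial on this group exactly when $t>r_\alpha$.
\end{proof}

\begin{lemma}\label{lem:root}
We have $\Vr^I=0$ and $|\gamma(0,\Vr,\psi)|=D(\theta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wild}, $\Vr^P$ is the sum of the lines $\widehat\fg_\alpha$ with $\alpha\in R_0$. Choose an $I$-stable positive system in~$R_0$. It splits $\Vr^P$ into $I$-stable subspaces $\mathfrak u^+$ and $\mathfrak u^-$, spanned by the positive and the negative lines. Each lies in the nilradical of a Borel subalgebra, and so consists of nilpotent elements. On the other hand, $\widehat\fg^{\,\varphi(I)}$ is the Lie algebra of the centralizer of $\varphi(I)$, so by (K4) it consists of semisimple elements. Thus $\Vr^I=(\mathfrak u^+)^I\oplus(\mathfrak u^-)^I=0$.

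It follows that the $L$-factors of $\Vr$ are trivial. By Lemma~\ref{lem:wild},
\[
\cond\Vr=|R|+\int_0^\infty|\{\alpha\in R:r_\alpha\geq t\}|\,dt=\sum_{\alpha\in R}(1+r_\alpha),
\]
and \eqref{eq:eps} gives the value of the $\gamma$-factor.
\end{proof}

\section{Comparison}\label{sec:com}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Replacing $\psi(x)$ by $\psi(ax)$ multiplies $\mu_\psi$ by $|a|^{\dim G^\an/2}$. The representation $\Ad\circ\varphi$ is self-dual of dimension $\dim G^\an$, so the same change divides $|\gamma(0,\Ad\circ\varphi,\psi)|$ by this factor \cite[Section~3]{Tat}. We may therefore assume that $\psi$ has level zero.

Let $\pi=\pi_{(jS,\theta')}$ belong to the packet of~$\varphi$. By (K3), the characters $\theta'$ and $\theta$ have the same depths~$r_\alpha$. Proposition~\ref{prop:aut} thus gives
\[
\deg\pi=\frac{D(\theta)}{\vol S^\an(k)}.
\]
By (K5), $\dim\varrho=1$ and
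\[
S_\varphi^\natural=\hat\jmath(\widehat S^{\,\Gamma})\cap\widehat{G^\an}
\simeq(\widehat{S^\an})^\Gamma=\Hom(X_*(S^\an)_\Gamma,\CC^\times),
\]
a finite group of order $|X_*(S^\an)_\Gamma|$. Lemmas~\ref{lem:toral} and~\ref{lem:root} now give
\[
\frac{\dim\varrho}{|\pi_0(S_\varphi^\natural)|}\,|\gamma(0,\Ad\circ\varphi,\psi)|
=\frac{|\gamma(0,\Vt,\psi)|}{|X_*(S^\an)_\Gamma|}\,|\gamma(0,\Vr,\psi)|
=\frac{D(\theta)}{\vol S^\an(k)}.\qedhere
\]
\end{proof}

\begin{remark}
The twisted Yu construction of Fintzen, Kaletha, and Spice \cite{FKS} tensors $\tau$ with a sign character. This does not affect \eqref{eq:cind}, so Theorem~\ref{thmA} and Proposition~\ref{prop:aut} hold for that normalization as well.
\end{remark}

\end{document}
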